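# A short proof of the scaling limit of Galton–Watson trees conditioned on the number of vertices with out-degree in a given set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rizzolo proved that a critical Galton–Watson tree with finite variance, conditioned to have $n$ vertices with out-degree in a set $A$, converges after rescaling to the Brownian continuum random tree. We give a short proof that uses no earlier limit theorem for random trees, not even Aldous's. We cut the sequence of out-degrees after each term in $A$. Up to a rotation, the conditioned tree then consists of $n$ i.i.d. blocks conditioned only on their sum, and classical facts about random walks finish the proof.

## 1. Introduction

Let $\xi$ be a law on $\mathbb Z_+=\{0,1,\dots\}$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $T$ be a Galton–Watson tree with offspring law $\xi$, so that $\mathbb P(T=t)=\prod_{v\in t}\xi(\deg v)$ for each finite plane tree $t$. Here $\deg$ denotes out-degree.

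Fix $A\subseteq\mathbb Z_+$ with $\xi(A)>0$. An *$A$-vertex* is a vertex with out-degree in $A$. Call $n\ge1$ *admissible* if $T$ has exactly $n$ $A$-vertices with positive probability, and let $T_n$ be $T$ conditioned on this event. Equip $T_n$ with its root, its graph distance and the uniform probability measure on its $A$-vertices.

Let $\mathbf e$ be a standard Brownian excursion on $[0,1]$. The Brownian continuum random tree $\mathcal T_{\mathbf e}$ is the quotient of $[0,1]$ by the pseudometric
$$d_{\mathbf e}(t,t')=\mathbf e(t)+\mathbf e(t')-2\min_{[t\wedge t',\,t\vee t']}\mathbf e .$$
It is rooted at the class of $0$ and carries the image of Lebesgue measure. This is the tree denoted $T_{1/2,\nu_2}$ in [16]; see [4, §4] and [8] for the normalization. Multiplying a tree by a constant means multiplying its distances.

**Theorem.** *As $n\to\infty$ through admissible values,*
$$\frac1{\sqrt n}\,T_n\ \xrightarrow{\ d\ }\ \frac{2}{\sigma\sqrt{\xi(A)}}\,\mathcal T_{\mathbf e}$$
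*in the rooted Gromov–Hausdorff–Prokhorov (GHP) topology.*

This is Theorem 1 of Rizzolo [16], without its technical assumption that all large $n$ are admissible.

### Previous proofs

The case $A=\mathbb Z_+$ is due to Aldous [3]. I know of three routes to the general case. Each starts from a substantial limit theorem for another model of random trees.

- Rizzolo [16] extends the Haas–Miermont theorem on Markov branching trees [8]. He checks its hypotheses through an auxiliary Galton–Watson tree and an asymptotic analysis of the partition at the root.
- Kortchemski [10] starts from the Duquesne–Le Gall invariance principle [7]. He passes to trees with at least $n$ $A$-vertices, and then to exactly $n$, using local estimates, absolute continuity and time reversal. This route also covers stable offspring laws, where it was extended by Thévenin [17].
- One can condition on all the degrees and apply the Broutin–Marckert theorem on trees with prescribed degrees [5]. Marzouk [14, §7.4] verifies its hypotheses using estimates from [10]. A multitype version of this route, under exponential moments, is in [1].

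### What is new

The contribution is the proof, which needs none of these theorems. It makes two simplifications.

1. **Time is counted in $A$-vertices.** The conditioning becomes the single event $\{Z_n=-1\}$ for a centred random walk $Z$ (Lemma 1). We never need the joint law of the size and the number of $A$-vertices. The measure on $A$-vertices becomes the uniform measure on time. Periodic laws and sets $A$ that omit $0$ need no separate treatment.
2. **Heights are compared with the walk through an error $D$ that is stable under cutting and regluing.** It therefore suffices to bound $D$ for an unconditioned i.i.d. sequence (Lemma 3). No tightness argument for the conditioned tree is needed.

Several ideas are borrowed. Comparing heights with the walk is the approach of Marckert and Mokkadem [13], who assumed exponential moments. Lemma 3 adapts the ladder-height argument in Le Gall [11, §1.3], and crude bounds on heights by the walk appear in [2, 5]. Duquesne [6] used bridges and Vervaat's transform for $A=\mathbb Z_+$. Rizzolo [16] also stops the walk at its first out-degree in $A$ and applies Wald's identities. The cycle lemma is applied to $A$-vertices, at fixed total size, in [10, 17]. Lemma 2 is classical [12], and its proof is included.

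### Tools

A *word* is a finite sequence $x=x_0\cdots x_{m-1}$ of *letters* in $\mathbb Z_+$. Its *walk* is $S_j=\sum_{i<j}(x_i-1)$, for $0\le j\le m$. Besides Donsker's theorem and other textbook probability, we use four classical facts.

**Coding** [11, §1.1]. Listing out-degrees in depth-first order is a bijection from plane trees with $m$ vertices to words of length $m$ whose walk first hits $-1$ at time $m$. If the vertices are numbered $0,\dots,m-1$ in this order, the parent of $j\geq 1$ is
$$p(j)=\max\{i<j: S_i\le S_j\}.\tag{1}$$

**Cycle lemma** [15, §6.1]. A word of length $m$ with $S_m=-1$ has $m$ distinct cyclic rotations. Exactly one of them codes a tree, namely the one starting at the first time $S$ attains its minimum.

**Local limit theorem** [9, Theorem 4.2.1]. Let $Z$ be an integer random walk from $0$ whose steps have mean $0$, variance $s^2\in(0,\infty)$ and maximal span $h$. As $\ell\to\infty$,
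$$s\sqrt{2\pi \ell}\;\mathbb P(Z_\ell=z)=h\,e^{-z^2/(2s^2\ell)}+o(1),$$
uniformly over $z$ in the coset of $h\mathbb Z$ that carries $Z_\ell$.

**Vervaat's theorem** [18]. A standard Brownian bridge $b$ on $[0,1]$ a.s. attains its minimum at a unique time $\theta$. If $b$ is extended with period $1$, then $(b(\theta+t)-b(\theta))_{0\le t\le1}$ is a standard Brownian excursion.

Throughout, we put
$$s=\sigma/\sqrt{\xi(A)},\qquad c=\sigma^2/2,$$
so the constant in the Theorem is $s/c$. A quantity is $o_P(\sqrt n)$ if its ratio to $\sqrt n$ tends to $0$ in probability, and $O_P(\sqrt n)$ if that ratio is tight.

## 2. The tree is a rotated bridge of blocks

Let $X_0,X_1,\dots$ be i.i.d. with law $\xi$, and let $S$ be their walk. Cut the sequence after each letter in $A$. This gives i.i.d. words $B_1,B_2,\dots$, called *blocks*. Let $N_k$ be the total length of the first $k$ blocks, and set
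$$Z_k=S_{N_k},\qquad V_k=\max_{N_{k-1}\le i\le N_k}|S_i-Z_{k-1}|,\qquad V_n^*=\max_{k\le n}V_k .$$

The stopping time $N_1$ is geometric with mean $1/\xi(A)$. By Wald's identities, the steps of the random walk $Z$ have mean $0$ and variance $s^2$. Doob's inequality gives $\mathbb E V_1^2\le4s^2$. Hence, for every $\varepsilon>0$,
$$\mathbb P(V_n^*>\varepsilon\sqrt n)\le n\,\mathbb P(V_1>\varepsilon\sqrt n)\longrightarrow0.\tag{2}$$

Write $\beta_n=B_1\cdots B_n$ for the concatenation of the first $n$ blocks, and $\mathbb P_n=\mathbb P(\,\cdot\mid Z_n=-1)$.

**Lemma 1.** *The probability that $T$ has exactly $n\ge1$ $A$-vertices is $\frac1n\mathbb P(Z_n=-1)$. For admissible $n$, under $\mathbb P_n$, the rotation of $\beta_n$ at the first minimum of its walk codes a tree distributed as $T_n$.*

*Proof.* The word $\beta_n$ takes values in the set of words that have exactly $n$ letters in $A$ and end with one of them. Such a word $x$ has probability $\prod_i\xi(x_i)$.

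Let $t$ be a tree with $n$ $A$-vertices. The rotations of its code are distinct, and exactly $n$ of them end with a letter in $A$. Each of these has probability $\mathbb P(T=t)$. By the cycle lemma,
$$\mathbb P(Z_n=-1\text{ and the rotated word codes }t)=n\,\mathbb P(T=t).$$
Summing over $t$ gives the first claim, and dividing by the sum gives the second. ∎

From now on, $n$ is admissible.

**Lemma 2.**

(a) *There is a constant $C$ such that, for all large $n$, $\mathbb P_n(E)\le C\,\mathbb P(E)$ for every event $E$ determined by $B_1,\dots,B_{\lceil n/2\rceil}$.*

(b) *Under $\mathbb P_n$, the linearly interpolated process $(Z_{nt}/(s\sqrt n))_{0\le t\le1}$ converges in distribution in $C[0,1]$ to a standard Brownian bridge.*

*Proof.* Fix $a\in(0,1)$ and let $k=\lceil an\rceil$. The law of $(B_1,\dots,B_k)$ under $\mathbb P_n$ has density $f_n(Z_k)$ with respect to its law under $\mathbb P$, where
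$$f_n(z)=\frac{\mathbb P(Z_{n-k}=-1-z)}{\mathbb P(Z_n=-1)}=\frac1{\sqrt{1-a}}\exp\Big(-\frac{z^2}{2(1-a)s^2n}\Big)+o(1),$$
uniformly over the possible values $z$ of $Z_k$. The local limit theorem applies here because admissibility puts $-1$ in the coset of $Z_n$, and hence $-1-z$ in the coset of $Z_{n-k}$. Taking $a=1/2$ proves (a).

The bounded continuous functional $w\mapsto(1-a)^{-1/2}e^{-w(a)^2/(2(1-a))}$ is the density of the Brownian bridge on $[0,a]$ with respect to Brownian motion. So Donsker's theorem gives the convergence in (b) on $[0,a]$, for every $a<1$. Reversing the order of the $n$ blocks preserves $\mathbb P_n$, so tightness on $[0,\frac12]$ implies tightness on $[\frac12,1]$. This proves (b). ∎

## 3. Heights are proportional to the walk

Use (1) to define parents among the positions $0,\dots,m$ of an arbitrary word, whenever the maximum exists. Call $i$ an *ancestor* of $j$, written $i\preceq j$, if $i=p^r(j)$ for some $r\ge0$. The ancestors of $j$ are the successive weak record minima of $S$ read backwards from $j$. Thus
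$$i\preceq j\iff i\le j\ \text{ and }\ S_i=\min_{i\le k\le j}S_k.\tag{3}$$
For $i=p^r(j)$ define
$$\Delta(i,j)=S_j-S_i-cr,\qquad\text{and put}\qquad D(x)=\max_{i\preceq j}|\Delta(i,j)|.$$

The error $\Delta$ is additive along ancestral lines. Both the relation $i\preceq j$ and the value $\Delta(i,j)$ depend only on the letters $x_i,\dots,x_{j-1}$. In particular, $D$ cannot increase on passing to a subword of consecutive letters.

**Cutting a line.** Let $M$ be the largest letter of the word. Suppose $i\preceq j$ and $i\le g\le j$. Let $u$ be the last ancestor of $j$ with $u\le g$, and $v$ the first with $v\ge g$. Then $u\preceq g$ by (3). Either $u=v$, or $u=p(v)$, in which case $S_u\le S_v\le S_{u+1}$ by (1). In both cases $|\Delta(u,v)|\le M+c$. Therefore
$$|\Delta(i,j)|\le|\Delta(i,u)|+|\Delta(v,j)|+M+c,\qquad\text{where } i\preceq u\preceq g\le v\preceq j.\tag{4}$$
Taking $g$ at the junction of two words $y$ and $z$ gives
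$$D(yz)\le D(y)+D(z)+M+c,\qquad\text{and hence}\qquad D(zy)\le2D(yz)+M+c.\tag{5}$$

**Lemma 3.** *Under $\mathbb P$, we have $D(X_0\cdots X_{m-1})=o_P(\sqrt m)$.*

*Proof.* Extend the i.i.d. sequence $X$, its walk $S$ and the map $p$ to indices in $\mathbb Z$. This does not change ancestry within $[0,m]$.

*Step 1: the law of one ancestral line.* Fix $j$ and integers $d>k\ge0$. For $i<j$, consider the event
$$\{p(j)=i,\ X_i=d,\ S_j-S_i=k\}.$$
It says that $X_i=d$, and that the walk started at time $i+1$ first descends by $d-1-k$ after exactly $j-i-1$ steps. The walk is recurrent and has no step below $-1$, so such a descent takes an a.s. finite time. The probabilities of these events therefore sum over $i$ to $\xi(d)$. Consequently,
$$\mathbb P\big(p(j)\text{ exists and }S_j-S_{p(j)}=k\big)=\sum_{d>k}\xi(d).$$
These numbers sum to $\sum_d d\,\xi(d)=1$, so $p(j)$ exists a.s. The law they define has mean $\sum_d\binom d2\xi(d)=c$.

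The event $\{p(j)=i,\ S_j-S_i=k\}$ depends only on $X_i,\dots,X_{j-1}$, whereas the ancestral line of $i$ depends only on earlier letters. Iterating, we see that
$$R_r=S_j-S_{p^r(j)},\qquad r\ge0,$$
is a random walk with i.i.d. nonnegative steps of mean $c$. Its law does not depend on $j$.

*Step 2: a crude bound on all lines.* Since $R_1\ge0$, the function $\lambda\mapsto\mathbb E e^{\lambda(c/2-R_1)}$ is finite for $\lambda\geq0$ and has right derivative $-c/2$ at $0$. It therefore takes a value $\rho<1$, and Markov's inequality gives $\mathbb P(R_r\le cr/2)\le\rho^r$.

Take a union bound over $0\le j\le m$ and $r\ge m^{1/4}$. With probability tending to $1$, for all $j\in[0,m]$, all $r\ge0$ and $v=p^r(j)$,
$$cr\le2(S_j-S_v)+cm^{1/4},\qquad\text{and so}\qquad|\Delta(v,j)|\le S_j-S_v+cm^{1/4}.\tag{6}$$

*Step 3: a sharp bound on one line.* Let $g=g(m)\in[0,m]$ be deterministic. Since $\max_{0\le k\le m}|S_k|=O_P(\sqrt m)$, the first inequality in (6) shows that $g$ has $O_P(\sqrt m)$ ancestors in $[0,m]$. By the strong law of large numbers, $\max_{r\le\ell}|R_r-cr|=o(\ell)$ a.s. Hence
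$$F_g:=\max\{|\Delta(u,g)|:u\ge0,\ u\preceq g\}=o_P(\sqrt m).$$

*Step 4: finitely many lines suffice.* Fix $\delta>0$, take $m\ge1/\delta$, and put
$$\omega=\max\{|S_k-S_l|:0\le k,l\le m,\ |k-l|\le\delta m\}.$$
Note that $M\le\omega+1$. Let $G$ be the set of multiples of $\lceil\delta m\rceil$ in $[0,m]$. It has at most $1+1/\delta$ elements.

Assume (6), and let $i\preceq j$ lie in $[0,m]$. Let $g$ be the last point of $G$ with $g\le j$, so that $j-g\le\delta m$. If $i>g$, then (6) gives $|\Delta(i,j)|\le\omega+cm^{1/4}$. If $i\le g$, apply (4). There $|\Delta(i,u)|\le2F_g$ by additivity, and $|\Delta(v,j)|\le\omega+cm^{1/4}$ by (6). Thus, with probability tending to $1$,
$$D(X_0\cdots X_{m-1})\le2\omega+2\max_{g\in G}F_g+cm^{1/4}+c+1=2\omega+o_P(\sqrt m).$$
By Donsker's theorem, $\lim_{\delta\to0}\limsup_m\mathbb P(\omega>\varepsilon\sqrt m)=0$ for every $\varepsilon>0$. The lemma follows. ∎

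## 4. Proof of the Theorem

Under $\mathbb P_n$, let $\gamma_n$ be the rotation of $\beta_n$ from Lemma 1, and take $T_n$ to be the tree it codes.

**The errors are small.** Split $\beta_n$ into its first $\lceil n/2\rceil$ blocks and the rest. Under $\mathbb P$, the first part has length at most $n/\xi(A)$ with probability tending to $1$, by the law of large numbers. By Lemma 3 and (2), its error $D$ and its largest $V_k$ are both $o_P(\sqrt n)$.

By Lemma 2(a), the same holds under $\mathbb P_n$. It then holds for the second part too, because the $n$ blocks are exchangeable under $\mathbb P_n$. Every letter of $\beta_n$ is at most $2V_n^*+1$. The two inequalities in (5) now give
$$V_n^*+D(\gamma_n)=o_P(\sqrt n)\quad\text{under }\mathbb P_n.\tag{7}$$

By Skorokhod's representation theorem, we may realize the conditioned words $\beta_n$ on one probability space so that the convergences in (7) and Lemma 2(b) hold almost surely. Let $b$ be the limiting bridge, extended periodically, and let $\theta$ be the time of its minimum in $[0,1]$. By Vervaat's theorem, $\mathbf e(t)=b(\theta+t)-b(\theta)$ is a standard excursion. The rest of the argument is deterministic.

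**The heights converge.** Let $m$ be the length of $\beta_n$, and let $\tau\le m$ be the first time its walk attains its minimum. From now on, $S$ and $Z$ refer to the doubled word $\beta_n\beta_n$. Then $Z_{n+k}=Z_k-1$, so $Z_{nt}/(s\sqrt n)\to b(t)$ uniformly on $[0,2]$.

Let $\kappa(i)$ be the number of letters in $A$ among the first $i$ letters. By the definition of $V_n^*$,
$$|S_i-Z_{\kappa(i)}|\le V_n^*,\qquad0\le i\le2m.\tag{8}$$
In particular,
$$Z_{\kappa(\tau)}\le S_\tau+V_n^*\le\min_{k\le n}Z_k+V_n^*.$$
So every limit point of $\kappa(\tau)/n$ minimizes $b$ on $[0,1]$, which means that $\kappa(\tau)/n\to\theta$.

Number the vertices of $T_n$ as $0,\dots,m-1$ in depth-first order. Let $H_j$ be the height of vertex $j$, and put
$$t_j=\frac{\kappa(\tau+j)-\kappa(\tau)}n=\frac{\#\{A\text{-vertices }i<j\}}{n}.$$
The walk of $\gamma_n$ is $j\mapsto S_{\tau+j}-S_\tau$. The root is an ancestor of every vertex, so $|S_{\tau+j}-S_\tau-cH_j|\le D(\gamma_n)$. With (8), this gives
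$$\big|cH_j-\big(Z_{\kappa(\tau)+nt_j}-Z_{\kappa(\tau)}\big)\big|\le D(\gamma_n)+2V_n^*.$$
Dividing by $c\sqrt n$ and writing $f=(s/c)\,\mathbf e$, we conclude that
$$\varepsilon_n:=\max_{0\le j<m}\Big|\frac{H_j}{\sqrt n}-f(t_j)\Big|\longrightarrow0.\tag{9}$$

**The measured trees converge.** Relate vertex $j$ to $t\in[0,1]$, and to its class in $\mathcal T_{\mathbf e}$, whenever $|t-t_j|\le1/n$. The sequence $(t_j)$ starts at $0$, has increments $0$ or $1/n$, and ends at $1-1/n$ or $1$. So every point of either space is related to some point of the other, and the roots are related.

On the $A$-vertices, $nt_j$ takes each of the values $0,\dots,n-1$ exactly once. If $U$ is uniform on $[0,1)$, the $A$-vertex with $nt_j=\lfloor nU\rfloor$ is therefore uniform, and it is related to $U$. This couples the two measures on related pairs.

For $i\le j$, the last common ancestor of $i$ and $j$ has height $\min_{i\le k\le j}H_k$ or one less. So the graph distance $d$ satisfies
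$$\Big|d(i,j)-\Big(H_i+H_j-2\min_{i\le k\le j}H_k\Big)\Big|\le2.$$
Suppose $i$ is related to $t$ and $j$ to $t'$. Then $\{t_i,\dots,t_j\}$ is within Hausdorff distance $1/n$ of the interval with endpoints $t,t'$. By (9) and the continuity of $f$,
$$\Big|\frac{d(i,j)}{\sqrt n}-\frac sc\,d_{\mathbf e}(t,t')\Big|\le\eta_n:=\frac2{\sqrt n}+4\varepsilon_n+4\max_{|y-y'|\le1/n}|f(y)-f(y')|\longrightarrow0.$$

Extend the metrics of $n^{-1/2}T_n$ and $(s/c)\mathcal T_{\mathbf e}$ to their disjoint union by declaring the distance from a vertex $i$ to the class of $t$ to be
$$\inf\Big\{\frac{d(i,j)}{\sqrt n}+\eta_n+\frac sc\,d_{\mathbf e}(t',t):\ j\text{ is related to }t'\Big\}.$$
The preceding bound gives the triangle inequality, and related points are at distance $\eta_n$. Hence the distance between the roots and the Hausdorff distance are at most $\eta_n$. By the coupling, so is the Prokhorov distance between the measures. Therefore
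$$d_{\mathrm{GHP}}\Big(\frac1{\sqrt n}T_n,\ \frac sc\,\mathcal T_{\mathbf e}\Big)\le\eta_n\longrightarrow0\quad\text{a.s.}$$
Since $s/c=2/(\sigma\sqrt{\xi(A)})$, the Theorem is proved. ∎
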